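\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}
\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb E}
\renewcommand\Pr{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\Gnp{G_{n,p}}

\title{Exact Asymptotics for the Upper Tail of Triangle Counts\\ in Sparse Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How likely is the binomial random graph $\Gnp$ to contain at least $1+\eps$ times its expected number of triangles, and what does it look like when it does? Previous work on this infamous upper tail problem identifies the logarithm of the probability. For all $n^{-1}\ll p\le n^{-1/2-\gamma}$ we determine the probability itself up to a factor of $1+o(1)$, and the conditional law of the graph up to $o(1)$ in total variation. When $np\gg\log n$, the conditioned graph is obtained by planting a near-clique and sprinkling additional triangles and diamonds. The size of the near-clique takes one of two consecutive values, and it ceases to be complete at $p\asymp n^{-2/3}$.
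\end{abstract}

\section{Introduction}
The upper tail of the number $X_H$ of copies of a fixed graph $H$ in $\Gnp$ has driven much of the development of nonlinear large deviation theory. Its difficulty comes from the fact that very different mechanisms can create many copies of $H$, see~\cite{JR}. Janson, Oleszkiewicz and Ruci\'nski~\cite{JOR} found $-\log\Pr(X_H\ge(1+\eps)\E X_H)$ up to a logarithmic factor, which was then removed for triangles~\cite{Ch,DK1} and cliques~\cite{DK2}. DeMarco and Kahn~\cite{DK2} conjectured that the cheaper of two mechanisms always gives the right order. \v Sileikis and Warnke~\cite{SW} disproved this, and observed that for some graphs a mixture of mechanisms beats each of them.

Meanwhile the leading constant of the exponent was found in increasing generality~\cite{CD,LZ,Au,CoD,HMS,BB}, recently for irregular graphs in a wide range of $p$ by Cohen Antonir, Harel, Mousset and Samotij~\cite{CHMS}. For the triangle count $X=X_{K_3}$, Harel, Mousset and Samotij~\cite{HMS} proved that
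\begin{equation}\label{eq:HMS}
-\log\Pr(X\ge(1+\eps)\E X)\sim
\begin{cases}
\bigl((1+\eps)\log(1+\eps)-\eps\bigr)\E X&\text{if }1\ll np\ll\log n,\\
\frac12\eps^{2/3}n^2p^2\log(1/p)&\text{if }\log n\ll np\ll n^{1/2},
\end{cases}
\end{equation}
and that in the second case the conditioned graph typically contains a near-clique on about $\eps^{1/3}np$ vertices.

Such results leave the probability undetermined by a factor of $\exp\{o(n^2p^2\log(1/p))\}$, and they say little about the rest of the conditioned graph. A complete answer to the question of how likely the upper tail is, and how it arises, would solve the following problem.

\begin{problem}[Exact upper tail problem]\label{pr}
For fixed $H$ and $\eps>0$, determine $\Pr(X_H\ge(1+\eps)\E X_H)$ up to a factor of $1+o(1)$, and the law of $\Gnp$ conditioned on this event up to $o(1)$ in total variation.
\end{problem}

\noindent
Results of this precision are available for the probability that $X_H=0$ in certain ranges~\cite{MNPS,JPP}. For the upper tail of triangles we know of none in a range where a dense spot is responsible for the deviation.

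In this paper we solve Problem~\ref{pr} for triangles when $n^{-1}\ll p\le n^{-1/2-\gamma}$. This includes the window $np\asymp\log n$ between the two cases of~\eqref{eq:HMS}.

\subsection{Main results}
Fix $\eps,\gamma>0$, and write
\[
\omega:=np,\qquad L:=\log(1/p),\qquad \mu:=\E X=\tbinom n3p^3,\qquad t:=\lceil(1+\eps)\mu\rceil .
\]
For an integer $k\ge0$ and a real $\lambda\ge0$ we always abbreviate $\theta:=e^\lambda-1$ and $q:=e^{-\lambda(k-2)}/p$. Define the convex function
\begin{equation}\label{eq:Psi}
\Psi_k(\lambda):=\lambda\Bigl(\tbinom k3-t\Bigr)+\theta\Bigl(\mu+\tbinom k2np^2\Bigr)+\frac{\theta^2n^4p^5}{4}+\tbinom k2q .
\end{equation}
Let $\lambda_k$ be its minimizer on $[0,\infty)$, and set
\begin{equation}\label{eq:Ak}
A_k:=\binom nk p^{\binom k2}\cdot\frac{e^{\Psi_k(\lambda_k)}}{(1-e^{-\lambda_k})\sqrt{2\pi e^{\lambda_k}\mu}} .
\end{equation}
Finally, let $k_*$ be the largest positive solution $x$ of
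\begin{equation}\label{eq:kstar}
x^3/6+\mu e^{2L/x}=t ,
\end{equation}
and let $\cK$ be the set of integers within distance $\sqrt L$ of $k_*$. If there is no solution, then $\cK:=\emptyset$.

\begin{theorem}[Exact asymptotics]\label{thm:main}
If $n^{-1}\ll p\le n^{-1/2-\gamma}$, then
\[
\Pr\bigl(X\ge(1+\eps)\E X\bigr)\sim A:=\sum_{k\in\cK\cup\{0\}}A_k
\qquad\text{and}\qquad
\Pr(X=t)\sim\sum_{k\in\cK\cup\{0\}}(1-e^{-\lambda_k})A_k .
\]
Both formulas remain true when $\cK$ is replaced by at most two suitable consecutive elements of $\cK$.
\end{theorem}

To describe the conditioned graph, let $U\subseteq[n]$ be a $k$-set, and call a pair of vertices \emph{outer} if it is not contained in $U$. A \emph{diamond} is a copy of $K_4$ minus an edge. The random graph $G(U,\lambda)$ is generated by the following independent trials.
\begin{enumerate}
\item[(a)] Start with the complete graph on $U$, and delete each edge with probability $q$.
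\item[(b)] Insert each outer pair with probability $p$.
\item[(c)] For each triple not contained in $U$ whose pair inside $U$, if any, survived (a), insert all of its $j\in\{2,3\}$ outer pairs with probability $\theta p^j$.
\item[(d)] For each diamond in $K_n$ with at most one vertex in $U$, insert all of its edges with probability $\theta^2p^5$.
\end{enumerate}

\begin{theorem}[Conditional law]\label{thm:law}
Let $n^{-1}\ll p\le n^{-1/2-\gamma}$. Choose $k\in\cK\cup\{0\}$ with probability $A_k/A$, a uniformly random $k$-set $U$, and an integer $J\ge0$ with $\Pr(J\ge j)=e^{-\lambda_kj}$. Then sample $G(U,\lambda_k)$ conditioned on having exactly $t+J$ triangles (take any graph if this is impossible). The law of the resulting graph has total variation distance $o(1)$ from the law of $\Gnp$ conditioned on $X\ge(1+\eps)\E X$.
\end{theorem}

\noindent
Here are some explicit consequences. As usual, whp means with probability tending to one.

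\begin{corollary}\label{cor}
Let $n^{-1}\log n\ll p\le n^{-1/2-\gamma}$. Then
\begin{equation}\label{eq:second}
-\log\Pr\bigl(X\ge(1+\eps)\E X\bigr)=\tfrac12\eps^{2/3}\omega^2L-\bigl(\tfrac13+o(1)\bigr)\eps^{-2/3}\omega L^2 .
\end{equation}
Moreover, there is a constant $C_0$ such that the following holds conditionally on $X\ge(1+\eps)\E X$.
\begin{enumerate}
\item[(i)] Whp the pairs with more than $C_0$ common neighbours are exactly the pairs inside a set $U$, and $|U|$ takes one of two consecutive values of the form $\eps^{1/3}\omega-\bigl(\frac2{3\eps}+o(1)\bigr)L$.
\item[(ii)] If $p\ll n^{-2/3}$, then whp $U$ is a clique. If $p\gg n^{-2/3}$, then whp $\Theta(n^2p^3)$ edges are missing from $U$.
\item[(iii)] The rescaled overshoot $2\eps^{-1/3}(L/\omega)(X-t)$ converges in law to a standard exponential variable.
\end{enumerate}
\end{corollary}

\subsection{Discussion}
In the terminology of~\cite{SW}, the two cases of~\eqref{eq:HMS} correspond to the \emph{disjoint} and the \emph{clustered} mechanism. Theorem~\ref{thm:law} shows that the clustered mechanism never acts alone. The parameter $\lambda$ is the price, in logarithmic probability, of one additional triangle, and each mechanism is used until its marginal price reaches $\lambda$.

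The $k$-th vertex of a planted clique costs about $kL$ and supplies about $k^2/2$ triangles, so $\lambda\approx2L/k$. At this price the disjoint mechanism multiplies the mean number of scattered triangles by $e^\lambda$. This explains equation~\eqref{eq:kstar} and the second term of~\eqref{eq:second}. Deleting an edge of the clique saves $L$ but destroys $k-2$ triangles, which are worth about $2L$. Hence $q\asymp p$, which explains the transition at $k^2p\asymp1$. The denominator in~\eqref{eq:Ak} is the lattice Bahadur--Rao factor~\cite{BR}. The overall picture resembles Nagaev's theory of sums with stretched exponential tails~\cite{Na}, with the clique as the one large summand.

The exponent $1/2$ in the range of $p$ cannot be lowered: for $p\gg n^{-1/2}$ and small $\eps$, vertices of very high degree are cheaper than a clique~\cite{LZ,HMS}.

The proof is self-contained, apart from standard inequalities and limit theorems. As in~\cite{HMS} we isolate a dense core, but ours is a set of only $O(np)$ vertices and is determined by the graph. Outside the core we expand $e^{\lambda X}$ by marking triangles, in the manner of the Edwards--Sokal coupling~\cite{ES}. Polymer expansions also underlie the exact results on triangle-free graphs in~\cite{JPP}. In our setting the expansion diverges, because dense graphs carry enormous weight. The main point is that removing the core restores convergence for clusters of \emph{every} size, and that only single triangles and diamonds survive. The local limit step uses a decoupling argument familiar from~\cite{Be,SS,AM}.

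\subsection{Organization}
In Section~\ref{sec:cores} we introduce cores and estimate the weight of marked triangles. In Section~\ref{sec:planted} we find the exact contribution of a given near-complete core. In Section~\ref{sec:proof} we show that no other cores matter, and deduce the main results. Section~\ref{sec:conc} lists open problems, and two routine proofs are deferred to the appendices.

\section{Cores and marked triangles}\label{sec:cores}
By passing to subsequences we may assume that $\omega/L\to c\in[0,\infty]$. Implicit constants may depend on $\eps$, $\gamma$ and $c$. We call a quantity \emph{negligible} if it is $o(A/\omega)$. We write $e(F)$ and $T(F)$ for the numbers of edges and triangles of a graph $F$, and $h(u):=u\log u-u+1$.

The function $\psi(x):=x\log(1+\eps-x^3)$ is strictly concave on $[0,\eps^{1/3}]$ and vanishes at both ends. Let $c_0:=2/\max\psi$, and for $c\ge c_0$ let $x_*$ be the largest solution of $\psi(x)=2/c$. Put
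\[
\eta:=\gamma/10,\qquad \lambda_*:=2L/k_*,\qquad W_k:=\{\lambda:|\lambda k-2L|\le\eta L\},\qquad
a_k(\lambda):=\log\tbinom nk-\tbinom k2L+\Psi_k(\lambda).
\]
The following facts are calculus, and are proved in Appendix~\ref{app:calc}.

\begin{claim}\label{cl}
\begin{enumerate}
\item[(i)] We have $\Psi_0'(\lambda_0)=0$, $\lambda_0\to\log(1+\eps)$ and $\log A_0\sim-\mu h(1+\eps)$.
\item[(ii)] If $c\le c_0$, then $\sum_{k\in\cK}A_k$ is negligible.
\item[(iii)] If $c>c_0$, then $k_*\sim x_*\omega$. For $k\in\cK$ we have $\Psi_k'(\lambda_k)=0$ and $\lambda_k=\lambda_*+O\bigl((|k-k_*|+1)/\omega\bigr)$. Moreover
\[
\log\sum_{k\in\cK}A_k=-k_*^2L/2-\mu h(e^{\lambda_*})+O(\omega L),
\]
and this sum is negligible after removing two consecutive terms with $k=k_*+O(1)$.
\item[(iv)] If $c>c_0$ and $\xi=o(1)$, then the sum of $\min_{\lambda\in W_k}e^{a_k(\lambda)}$ over all $k\notin\cK$ with $|k-k_*|\le\xi\omega$ is negligible.
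\end{enumerate}
\end{claim}

Fix a constant $K\ge\max\{1,4\eps^{-1/3}\}$, so large that $\lambda_{\max}:=K\min\{1,L/\omega\}$ exceeds $2\log(1+\eps)$ if $c<\infty$. We call $\lambda\in[0,\lambda_{\max}]$ \emph{admissible}. If $c>c_0$ and $k\sim k_*$, then all $\lambda\in W_k$ are admissible. Set
\[
d:=\beta\omega\qquad\text{and}\qquad D:=\omega^2L^2,
\]
where the constant $\beta>0$ satisfies $\beta\le\eta/K$, and also $\beta\le x_*/10$ if $c>c_0$. We shall use without further comment that $L\le\log n\le2L$ and that, for admissible $\lambda$,
\begin{equation}\label{eq:basic}
\omega p=np^2\le n^{-2\gamma},\qquad \theta=O(\min\{1,L/\omega\}),\qquad e^{\lambda d}\le p^{-\eta}\le n^\eta .
\end{equation}

The \emph{core} of a graph $G$ is the largest vertex set $V$ such that every vertex of $V$ lies in at least $d^2$ triangles of $G[V]$. It is well defined, since this property is preserved under unions. Clearly $|V|\le3T(G)/d^2$, and all degrees in $G[V]$ are at least $d$.

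Given a graph $F$ on a set $V\subseteq[n]$, a pair is \emph{outer} if it is not contained in $V$. An \emph{outer triangle} is a triple not contained in $V$ whose pair inside $V$, if any, is an edge of $F$. A set $E$ of outer pairs \emph{supports} an outer triangle if it contains all of its outer pairs. We call $E$ \emph{tame} if it has maximum degree at most $D$ and every $E'\subseteq E$ supports at most $d|E'|$ outer triangles. Subsets of tame sets are tame. The core is designed so that
\begin{equation}\label{eq:tame}
\text{if $G$ has maximum degree at most $D$, core $V$ and $G[V]=F$, then its outer edges form a tame set.}
\end{equation}
Indeed, by maximality of $V$ we can order $[n]\setminus V$ so that each vertex $v$ lies in fewer than $d^2$ triangles whose other vertices come later or belong to $V$. If $E'$ contains $j_v$ edges from $v$ to such vertices, then $E'$ supports at most $\min\{j_v^2/2,d^2\}\le dj_v$ outer triangles with first vertex $v$. Since $\sum_vj_v=|E'|$, this proves~\eqref{eq:tame}.

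For a set $S$ of outer triangles, let $E(S)$ be the set of their outer pairs, and define the weight
\[
w(S):=\theta^{|S|}p^{|E(S)|}.
\]
A \emph{cluster} is a non-empty $S$ that is connected under the relation of sharing an outer pair. It is \emph{basic} if it is a single triangle, or consists of the two triangles of a diamond with at most one vertex in $V$. Put
\[
\Theta_F:=\theta\mu+\theta e(F)np^2+\theta^2n^4p^5/4 .
\]

\begin{lemma}\label{lem:clusters}
Let $|V|=O(\omega)$ and let $\lambda$ be admissible. The basic clusters have total weight $\Theta_F+o(1)$, and the non-basic clusters $S$ with tame $E(S)$ have total weight $o(1)$. Consequently,
\begin{equation}\label{eq:Z}
\sum_{S:\,E(S)\text{ tame}}w(S)\le e^{\Theta_F+o(1)} .
\end{equation}
\end{lemma}

\begin{proof}
The single triangles have total weight $\theta\mu+\theta e(F)np^2+O(\theta\omega^3p^2)$. The diamonds have total weight $\theta^2p^5(n^4/4+O(n^3))$, since $|V|^2=O(n)$. Both errors are $O(L^2\omega^2p^2)=o(1)$.

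We explore a cluster $S$ with tame $E(S)$ and $|E(S)|=m$ as follows. Select one of its triangles, and declare its outer pairs discovered. Process the pairs in order of discovery. When processing a pair, go through the triangles of $S$ containing it, select each one that still has an undiscovered outer pair, and discover its outer pairs. By connectivity all $m$ pairs are discovered, so the number $s$ of selected triangles satisfies $(m-1)/2\le s\le m$. Given the selected triangles, summing over the choices of the unselected ones contributes a factor of at most $(1+\theta)^{dm}=e^{\lambda dm}$, by tameness.

The selected triangles are determined by the first one, by the number selected at each pair (at most $4^m$ possibilities for given $s$), and by their third vertices. The choices of the first triangle have total weight $O(\theta\omega^3)=O(L\omega^2)$. A later triangle that discovers two pairs has at most $n$ choices for its third vertex. If it discovers only one pair, then its third vertex lies in $V$ or is joined to the processed pair by a discovered pair. Hence each later triangle contributes a factor of at most
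\[
\rho:=\theta np^2+\theta\bigl(|V|+2\min\{m,D\}\bigr)p=O(L^3\omega p)\le n^{-\gamma}.
\]
The clusters with $m$ pairs therefore have total weight $O(n^3\,4^m\,n^{-\gamma(m-3)/2}\,n^{\eta m})$. As $\eta=\gamma/10$, the sum over $m>m_0$ is $o(1)$ for a suitable constant $m_0$.

For $m\le m_0$ the unselected triangles contribute a factor of $O(1)$, and $\rho=O(Lp)$. So the clusters with $s\ge3$ have total weight $O(L^3\omega^2p^2)=o(1)$. If $s=1$, then $S$ is a single triangle. If $s=2$, then $S$ spans four vertices, and it is basic unless two or three of them lie in $V$. These last clusters have total weight $O(\theta^2\omega^2n^2p^4+\theta^2\omega^3np^3)=O(L^2\omega^2p^2)=o(1)$.

Finally, every $S$ splits into clusters with disjoint sets of outer pairs, and $w$ is multiplicative over them. This gives~\eqref{eq:Z}.
\end{proof}

\begin{lemma}\label{lem:core}
Let $|V|=O(\omega)$, let $\lambda$ be admissible, and let $s\ge0$. The probability that $\Gnp$ has a spanning subgraph $G'$ with maximum degree at most $D$, at least $s$ triangles, core $V$ and $G'[V]=F$ is at most
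\[
p^{e(F)}\exp\bigl\{\lambda(T(F)-s)+\Theta_F+o(1)\bigr\}.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the sum of $\theta^{|S|}$ over all $S$ for which $E(S)$ is tame and contained in $\Gnp$. If $G'$ exists, then $F\subseteq\Gnp$, and~\eqref{eq:tame} gives $Y\ge(1+\theta)^{s-T(F)}$. These two events are independent, and $\E Y\le e^{\Theta_F+o(1)}$ by~\eqref{eq:Z}. Now apply Markov's inequality.
\end{proof}

We call a graph $F$ on a $k$-set $U$ \emph{near-complete} if its complement $M$ has maximum degree at most $\eta k$. Write $N:=\binom k2$ and $Z_k(\lambda):=p^Ne^{\Psi_k(\lambda)}$. If $c>c_0$, $k\sim k_*$ and $\lambda\in W_k$, then
\begin{equation}\label{eq:q}
q=O(p^{1-\eta})\qquad\text{and}\qquad kq\,p^{-3\eta}=O(n^{-3\gamma/2}).
\end{equation}

\begin{lemma}\label{lem:missing}
If $c>c_0$, $k\sim k_*$ and $\lambda\in W_k$, then
\[
\sum_{F\text{ near-complete on }U}p^{e(F)}e^{\lambda(T(F)-t)+\Theta_F}\le(1+o(1))Z_k(\lambda).
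\]
\end{lemma}

\begin{proof}
Let $m_u$ denote the degrees of $M$. By inclusion--exclusion,
\begin{equation}\label{eq:TF}
0\le T(F)-\tbinom k3+(k-2)|M|\le\sum_{u\in U}\tbinom{m_u}2 .
\end{equation}
Since $\Theta_F\le\Theta_{K_U}$ and $(1+q)^N\le e^{Nq}$, the sum in question is at most $Z_k(\lambda)\,\E\prod_uf_u$. Here $M$ contains each pair independently with probability $q/(1+q)$, and $f_u:=e^{\lambda\binom{m_u}2}\mathbf 1_{\{m_u\le\eta k\}}$. Each pair influences only two of the $f_u$, so Finner's inequality~\cite{Fi} gives $\E\prod_uf_u\le\prod_u(\E f_u^2)^{1/2}$. Using $e^{\lambda\eta k}\le p^{-3\eta}$ and~\eqref{eq:q},
\[
\E f_u^2\le1+\sum_{m\ge2}\frac{(kq)^m}{m!}\,\lambda m^2p^{-3\eta m}=1+O(\lambda n^{-3\gamma}).
\]
As $k\lambda=O(L)$, the product is $1+o(1)$.
\end{proof}

\section{The contribution of a near-complete core}\label{sec:planted}
Let $\cE_U$ be the event that the graph has maximum degree at most $D$, has core $U$, and is near-complete on $U$. These events are disjoint for different $U$, and the case $U=\emptyset$ is included. The next lemma contains the exact asymptotics.

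\begin{lemma}\label{lem:exact}
Suppose that $k=0$ and $c<\infty$, or that $k\in\cK$ and $c>c_0$. Let $|U|=k$, $\lambda=\lambda_k$, $\sigma^2=e^\lambda\mu$ and $Z=Z_k(\lambda)$, and let $\Q$ be the law of $G(U,\lambda)$. Uniformly in $k$, in integers $s\in[t,2t]$ and in events $\cA$,
\begin{align}
\Pr(\cE_U\cap\cA\cap\{X=s\})&=Ze^{-\lambda(s-t)}\bigl(\Q(\cA\cap\{X=s\})+o(1/\sigma)\bigr),\label{eq:ex1}\\
\Q(X=s)&=\frac{e^{-(s-t)^2/(2\sigma^2)}+o(1)}{\sigma\sqrt{2\pi}},\label{eq:ex2}\\
\Pr(\cE_U\cap\{X>2t\})&\le(1+o(1))Ze^{-\lambda t}.\label{eq:ex3}
\end{align}
\end{lemma}

\noindent
The event $\{X=s\}$ has probability only $O(1/\sigma)$ under $\Q$, so a comparison in total variation is not enough for~\eqref{eq:ex1}. We instead compare the laws of the \emph{marked} triangles, and use the randomness of the remaining edges through the following lemma. It is proved in Appendix~\ref{app:smooth}.

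\begin{lemma}\label{lem:smooth}
Prescribe the status (edge or non-edge) of $O(\omega^3)$ pairs, and let all other pairs be edges independently with probability $p$. Then, for some constant $b>0$ and all $|u|\le\pi$,
\[
|\E e^{iuX}|=O\bigl(e^{-b\omega^3u^2}+e^{-b\omega^2}\bigr).
\]
In particular, $\max_s\Pr(X=s)=O(\omega^{-3/2})$ by Fourier inversion.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
We show that (i) $\cE_U$ is very likely under $\Q$, and that (ii) $\Q$ approximates the exponentially tilted law on $\cE_U$. From this we (iii) deduce a local limit theorem. In steps (i) and (ii) we allow any $\lambda\in W_k$ if $k\in\cK$, and any admissible $\lambda>0$ if $k=0$. We take $V=U$, and let $F$ be the graph left by~(a), with complement $M$. The trials in (c) and (d) then select each basic cluster $S$ independently with probability $w(S)$.

\emph{Step (i).} We claim that
\begin{equation}\label{eq:typical}
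\Q\bigl(\cE_U^c\cap\{X\le\omega^{7/2}\}\bigr)=O(n^{-2})\qquad\text{and}\qquad\Q(X>\omega^{7/2})=o(1).
\end{equation}
Call the trials in (b)--(d) \emph{sources}. The basic clusters containing a given outer pair have total weight
\begin{equation}\label{eq:pair}
O(\theta np^3+\theta\omega p^2+\theta^2n^2p^5)=O(Lp^2),
\end{equation}
so the success probabilities of all sources containing this pair sum to at most $2p$. Consider a triple with $j\in\{2,3\}$ outer pairs. The sources containing two of these pairs are the triple itself and diamonds, and have total weight $O(p^j)$. So the triple becomes a triangle with probability $O(p^j)$. Thus $\E X=O(\omega^3)$, which gives the second estimate in~\eqref{eq:typical}.

For $k\in\cK$, the graph $F$ fails to be near-complete with probability at most $k2^kq^{\eta k}=O(n^{-2})$. If it is near-complete, then every vertex of $U$ lies in at least $k^2/4\ge d^2$ of its triangles, so the core contains $U$. By Chernoff's bound, all degrees are at most $D$ with probability $1-O(n^{-2})$.

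Next fix an outer pair $vv'$. Each common neighbour $z$ has a witness, consisting of one or two successful sources which supply the outer pairs among $vz$ and $v'z$. The expected number of witnesses, summed over $z$, is $O(np^2+kp)\le n^{-\gamma}$. A source involves at most four vertices, so $C_0$ common neighbours yield at least $C_0/7$ pairwise disjoint witnesses. Taking $C_0:=\lceil28/\gamma\rceil$ and a union bound, with probability $1-O(n^{-2})$
\begin{equation}\label{eq:codeg}
\text{every outer pair has at most $C_0$ common neighbours.}
\end{equation}
If also $X\le\omega^{7/2}$, then the core has $O(\omega^{3/2})$ vertices. By~\eqref{eq:codeg}, a vertex outside $U$ then lies in only $O(\omega^{3/2})<d^2$ triangles inside the core. So the core equals $U$, proving~\eqref{eq:typical}.

\emph{Step (ii).} A \emph{pattern} is a pair $(F,S)$, where $F$ is a graph on $U$ and $S$ is a set of outer triangles. Let $\Pr_{F,S}$ be the law of $\Gnp$ conditioned on inducing $F$ on $U$ and containing $E(S)$. Define
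\[
\pi(F,S):=p^{e(F)}(1-p)^{|M|}e^{\lambda(T(F)-t)}w(S)
\]
if $F$ is near-complete and $E(S)$ is tame, and $\pi(F,S):=0$ otherwise. Expanding $(1+\theta)^{X-T(F)}$ as a sum over sets of outer triangles and using~\eqref{eq:tame}, we obtain for every event $\cA$ the identity
\begin{equation}\label{eq:FK}
\E\bigl[e^{\lambda(X-t)}\mathbf 1_{\cE_U\cap\cA}\bigr]=\sum_{F,S}\pi(F,S)\,\Pr_{F,S}(\cE_U\cap\cA).
\end{equation}
By~\eqref{eq:Z} and Lemma~\ref{lem:missing}, the total mass of $\pi$ is at most $(1+o(1))Z_k(\lambda)$. (For $k=0$ only~\eqref{eq:Z} is needed.)

The construction of $G(U,\lambda)$ also produces a pattern, in which $S$ is the union of the family $\Gamma$ of selected clusters. Let $\pi'$ be its law, so that $\Q=\sum\pi'(F,S)\Pr_{F,S}$. We claim that
\begin{equation}\label{eq:TV}
\sum_{F,S}\bigl|\pi(F,S)/Z_k(\lambda)-\pi'(F,S)\bigr|=o(1).
\end{equation}
By~\eqref{eq:pair}, the expected number of pair-sharing members of $\Gamma$ is $O(n^2L^2p^4)=o(1)$. Together with step (i) and~\eqref{eq:tame}, this shows that whp $F$ is near-complete, $E(S)$ is tame, and $\Gamma$ is the decomposition of $S$ into clusters. By Lemma~\ref{lem:clusters} and $1-x\le e^{-x}$, such an outcome $(F,\Gamma)$ has probability at most
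\[
q^{|M|}w(S)\exp\Bigl\{-Nq+q|M|-\Theta_F+\sum_{S'\in\Gamma}w(S')+o(1)\Bigr\}.
\]
By the lower bound in~\eqref{eq:TF}, this is at most $e^{R+o(1)}\pi(F,S)/Z_k(\lambda)$, where
\[
R:=(q+\theta np^2+2p)|M|+\sum_{S'\in\Gamma}w(S').
\]
Now $\E R=O\bigl(Nq(q+Lp)+\theta^2\omega^3p^2\bigr)=o(1)$ by~\eqref{eq:basic} and~\eqref{eq:q}. Hence $\pi'$ has a part of mass $1-o(1)$ which is pointwise at most $(1+o(1))\pi/Z_k(\lambda)$. Since the latter measure has mass at most $1+o(1)$, estimate~\eqref{eq:TV} follows.

If $\Pr_{F,S}(X=s)>0$ for some $s\le2t$, then $|S|\le2t$, so Lemma~\ref{lem:smooth} gives
\begin{equation}\label{eq:anti}
\Pr_{F,S}(X=s)=O(\omega^{-3/2})=O(1/\sigma).
\end{equation}
Applying~\eqref{eq:FK} to $\cA\cap\{X=s\}$, and using~\eqref{eq:TV},~\eqref{eq:anti} and~\eqref{eq:typical}, we obtain~\eqref{eq:ex1}. Applying it without this restriction shows that the measure
\begin{equation}\label{eq:nu}
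\nu_\lambda(\cA):=\E\bigl[e^{\lambda(X-t)}\mathbf 1_{\cE_U\cap\cA}\bigr]/Z_k(\lambda)
\quad\text{satisfies}\quad\sup_{\cA}|\nu_\lambda(\cA)-\Q(\cA)|=o(1).
\end{equation}
In particular $\nu_\lambda$ has total mass $1+o(1)$, which implies~\eqref{eq:ex3}.

\emph{Step (iii).} Now let $\lambda=\lambda_k$, and fix a real $u$. By Claim~\ref{cl}, the preceding steps also apply to $\lambda+u/\sigma$. We have $\Psi_k'(\lambda)=0$, and between $\lambda$ and $\lambda+u/\sigma$,
\[
\Psi_k''=(1+o(1))e^\lambda\mu+O(\omega^3p+n^4p^5+k^4q)=(1+o(1))\sigma^2 .
\]
Since $\nu_{\lambda+u/\sigma}$ has mass $1+o(1)$, it follows that
\[
\int e^{u(X-t)/\sigma}\,d\nu_\lambda=(1+o(1))\,e^{\Psi_k(\lambda+u/\sigma)-\Psi_k(\lambda)}\to e^{u^2/2}.
\]
Convergence of moment generating functions implies convergence in law. So $(X-t)/\sigma$ is asymptotically standard normal under $\nu_\lambda$, and by~\eqref{eq:nu} also under $\Q$.

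By Chernoff's bound, under $\Q$ we have $|S|=O(\omega^3)$ except with probability $e^{-\omega^3}$. Conditioning on the pattern, we see that the characteristic function of $X$ under $\Q$ obeys the bound of Lemma~\ref{lem:smooth}. Fourier inversion and dominated convergence now give~\eqref{eq:ex2}.
\end{proof}

\section{Locating the core: Proof of Theorems~\ref{thm:main} and~\ref{thm:law}}\label{sec:proof}
Let $\cK'$ be the set of all $k$ to which Lemma~\ref{lem:exact} applies. By Claim~\ref{cl}, the terms $A_k$ with $k\in(\cK\cup\{0\})\setminus\cK'$ have negligible sum. It remains to rule out all other cores.

\begin{lemma}\label{lem:locate}
The probability that $X\ge t$ and none of the events $\cE_U$ with $|U|\in\cK'$ occurs is negligible.
\end{lemma}

\begin{proof}
The plan is to (i) bound the size of the core, (ii) determine its numbers of edges and triangles to first order, and then (iii) identify it exactly. Put $\Lambda:=\omega^2\min\{\omega,L\}$. By Claim~\ref{cl} we have $A\ge e^{-O(\Lambda)}$. Some degree exceeds $D$ with probability at most $n(e\omega/D)^D\le e^{-D}$, which is negligible. So we henceforth assume that all degrees are at most $D$.

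We need the following form of the triangle case of the Kruskal--Katona theorem. Let $z:=\sqrt{2e(F)}$, and let $t_v$ be the number of triangles of $F$ at the vertex $v$. Then
\begin{equation}\label{eq:KK}
2t_v\le\min\{\deg(v)^2,z^2\}\le z\deg(v),\qquad\text{and hence}\qquad 6T(F)\le z^3 .
\end{equation}

A core with $m$ edges and $O(\omega)$ vertices has at most $2m/d$ vertices. So there are at most $n^{O(m/d)}2^{O(m)}=p^{-o(m)}$ choices for it. Also $\Theta_F=\theta\mu+o(\Lambda)$. By Lemma~\ref{lem:core}, the probability that some subgraph with at least $s$ triangles has a core with $O(\omega)$ vertices, $m$ edges and $T$ triangles is therefore at most
\begin{equation}\label{eq:rough}
\exp\bigl\{-(1-o(1))mL-\lambda(s-T)+\theta\mu+o(\Lambda)\bigr\}\qquad\text{for every admissible }\lambda .
\end{equation}
There are only $e^{o(\Lambda)}$ choices for $(m,T)$.

\emph{Step (i).} Let $C_1$ be a large constant, and suppose that $X\ge s:=C_1\mu$. An edge-minimal subgraph with at least $s$ triangles has at most $2s$ of them. Indeed, if it has $Y$ triangles, then one edge of any given triangle lies in at most $1+(Y-1)/3$ triangles. So its core has $O(\omega)$ vertices.

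If $T\le s/2$, we apply~\eqref{eq:rough} with $\lambda=\min\{1,L/\omega\}$. Otherwise we apply it with $\lambda=0$ and use~\eqref{eq:KK}. Both bounds are at most $\exp\{-C_1^{2/3}\Lambda/10\}$, which is negligible for large $C_1$. So we may assume that $t\le X\le C_1\mu$, and hence that the core $V$ of $\Gnp$ has $O(\omega)$ vertices. Let $F:=\Gnp[V]$.

\emph{Step (ii).} Put $x:=\sqrt{2e(F)}/\omega$ and $y:=T(F)/\mu$. Then $x=O(1)$, $y\le x^3+o(1)$, and $x\ge\beta$ unless $V=\emptyset$. We apply~\eqref{eq:rough} with $s=t$.

If $c=0$, then $\lambda=0$ shows that non-empty cores have probability $e^{-\Omega(\omega^2L)}$. This is negligible, as $\log A_0=-O(\omega^3)$.

If $0<c<\infty$, put $h_+(u):=h(\max\{u,1\})$. With $e^\lambda=\max\{1+\eps-y,1\}$, the bound~\eqref{eq:rough} becomes
\[
\exp\bigl\{-\omega^3\bigl(g(x,y)+o(1)\bigr)\bigr\},\qquad\text{where}\qquad g(x,y):=\frac{x^2}{2c}+\frac{h_+(1+\eps-y)}6 .
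\]
The function $g(x):=g(x,x^3)$ is increasing for $x\ge\eps^{1/3}$, and for smaller $x$ it satisfies
\begin{equation}\label{eq:g}
g'(x)=\tfrac x2\bigl(2/c-\psi(x)\bigr).
\end{equation}
If $c\le c_0$, then $g$ is strictly increasing. Since $\log A_0\sim-g(0)\omega^3$, non-empty cores are negligible. If $c>c_0$, then $g$ first increases, then decreases until $x_*$, and then increases again. By Claim~\ref{cl} we have $\log A\sim-\min\{g(0),g(x_*)\}\omega^3$. On $\{x\ge\beta,\ y\le x^3\}$ the function $g(x,y)$ exceeds this minimum, except possibly at $(x_*,x_*^3)$.

If $c=\infty$, we take $\lambda=\lambda_{\max}$ for $y<\eps$, and $\lambda=0$ otherwise. Then~\eqref{eq:rough} becomes
\[
\exp\bigl\{-\omega^2L\bigl(x^2/2+K\max\{\eps-y,0\}/6+o(1)\bigr)\bigr\}.
\]
Since $K\ge4\eps^{-1/3}$ and $y^{2/3}$ is strictly concave, the bracket has a unique minimum on $\{0\le y\le x^3\}$. It is attained at $(x_*,x_*^3)=(\eps^{1/3},\eps)$, and its value $\eps^{2/3}/2$ matches $\log A\sim-\eps^{2/3}\omega^2L/2$.

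By compactness, outside an event of negligible probability one of two things happens. Either $c<\infty$ and $V=\emptyset$, in which case $\cE_\emptyset$ holds. Or $c>c_0$ and
\begin{equation}\label{eq:near}
e(F)\sim k_*^2/2\qquad\text{and}\qquad T(F)\sim k_*^3/6 .
\end{equation}

\emph{Step (iii).} Assume~\eqref{eq:near}. Then~\eqref{eq:KK} is asymptotically tight, so some non-isolated vertex $v$ has $2t_v\sim z\deg(v)$. This forces $\deg(v)\sim z$ and $t_v\sim e(F)$. Thus the neighbourhood of $v$ has $(1+o(1))k_*$ vertices and spans almost all edges of $F$.

Choose $U\subseteq V$ to maximize $e(F[U])-(1-\eta)\binom{|U|}2$, and let $k:=|U|$. Comparing with the neighbourhood of $v$ and using $e(F[U])\le\min\{\binom k2,e(F)\}$, we get $k\sim k_*$ and $e(F[U])\sim e(F)$. By maximality, $F[U]$ is near-complete, and every vertex of $V\setminus U$ has at most $(1-\eta)k$ neighbours in $U$.

Let $r:=|V\setminus U|$, and let $m=o(\omega^2)$ be the number of edges of $F$ that meet $V\setminus U$. Since all degrees of $F$ are at least $d$, we have $r\le2m/d=o(\omega)$. Add the vertices of $V\setminus U$ to $U$ one at a time. Each has at most $(1-\eta+o(1))k$ neighbours among the vertices already present, so
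\[
T(F)\le T(F[U])+(1-\eta+o(1))\,km/2 .
\]
Let $\lambda\in W_k$, and note that $(1-\eta)(1+\eta/2)<1-\eta/2$. Passing from $F[U]$ to $F$ therefore multiplies the bound of Lemma~\ref{lem:core} by at most $p^{(\eta/2-o(1))m}$. Given $U$ and $m$, there are at most $n^{O(r)}2^{O(r\omega)}=p^{-o(m)}$ choices for $V\setminus U$ and the edges meeting it. If $r\ge1$, then $m\ge d\to\infty$, so the resulting sum over $m$ is $O(n^{-3})$.

Now sum over $U$ and $F[U]$ using Lemma~\ref{lem:missing}. For every $k\sim k_*$ and $\lambda\in W_k$, the cores with $|U|=k$ contribute at most $(1+o(1))e^{a_k(\lambda)}$, and those with $|U|=k$ and $V\ne U$ contribute $O(n^{-3}e^{a_k(\lambda)})$. By Claim~\ref{cl}(iv), the sizes $k\notin\cK$ are negligible. For $k\in\cK$ we take $\lambda=\lambda_k$ and use $e^{a_k(\lambda_k)}\le nA_k$, which shows that the case $V\ne U$ is negligible. In the remaining case $\cE_U$ holds with $|U|\in\cK$.
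\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:law}]
For $k\in\cK'$ we have $\lambda_k\asymp\min\{1,L/\omega\}$ and $\sigma\asymp\omega^{3/2}$. Hence $\lambda_k\sigma\to\infty$, so $J=o(\sigma)$ whp, and $e^{-\lambda_kt}=o(1/\sigma)$. Summing~\eqref{eq:ex1} over $s$ and using~\eqref{eq:ex2}--\eqref{eq:ex3}, we obtain, uniformly in events $\cA$,
\[
\Pr(\cE_U\cap\cA\cap\{X\ge t\})=\frac{Z_k(\lambda_k)}{(1-e^{-\lambda_k})\sigma\sqrt{2\pi}}\Bigl(\E_J\,\Q(\cA\mid X=t+J)+o(1)\Bigr).
\]
The fraction equals $A_k/\binom nk$. Now sum over the disjoint events $\cE_U$ and apply Lemma~\ref{lem:locate}. This proves both $\Pr(X\ge t)\sim A$ and Theorem~\ref{thm:law}.

The formula for $\Pr(X=t)$ follows in the same way from the case $s=t$ of Lemma~\ref{lem:exact}. Here we use that $1-e^{-\lambda_k}=\Omega(1/\omega)$, so negligible terms may still be ignored. The last sentence of Theorem~\ref{thm:main} follows from Claim~\ref{cl}(ii)--(iii).
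\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Here $c=\infty$, so $A_0$ is negligible and $\lambda_*\sim2\eps^{-1/3}L/\omega$. Equation~\eqref{eq:kstar} gives $k_*^3=\omega^3(\eps-(1+o(1))\lambda_*)$, and therefore
\[
k_*=\eps^{1/3}\omega-\Bigl(\frac2{3\eps}+o(1)\Bigr)L\qquad\text{and}\qquad\mu h(e^{\lambda_*})\sim\frac{\mu\lambda_*^2}2\sim\frac{\omega L^2}{3\eps^{2/3}} .
\]
Inserting this into Claim~\ref{cl}(iii) yields~\eqref{eq:second}. Part (iii) is immediate from Theorem~\ref{thm:law}.

In the model of Theorem~\ref{thm:law}, whp we condition on an event of probability $\Theta(1/\sigma)\gg n^{-2}$. So near-completeness and~\eqref{eq:codeg} still hold whp, which gives (i). For $k=k_*+O(1)$ we have $k\lambda_k=2L+O(1)$, and thus $q\asymp p$. Before conditioning, $|M|$ is therefore binomial with mean $\Theta(n^2p^3)$. By~\eqref{eq:anti}, conditioning increases the probability of any set of patterns by at most a constant factor. This gives (ii).
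\end{proof}

\section{Concluding remarks}\label{sec:conc}
We have solved Problem~\ref{pr} only for triangles, and only below $n^{-1/2}$. For larger $p$, clusters other than triangles and diamonds have non-vanishing total weight. When $\eps>27/8$ the clique remains the dominant mechanism~\cite{LZ}, and we expect that only finitely many new terms are needed.

\begin{conjecture}
Fix $\eps>27/8$ and $\gamma>0$. Theorem~\ref{thm:main} extends to $n^{-1}\ll p\le n^{-\gamma}$ after finitely many cluster terms are added to~\eqref{eq:Psi}, the quantity $e^{\lambda_k}\mu$ in~\eqref{eq:Ak} is replaced by $\Psi_k''(\lambda_k)$, and the range of $k$ is adjusted.
\end{conjecture}

\noindent
For larger cliques $H=K_r$ we expect a new feature. For triangles, the scattered copies can absorb the rounding of the clique size to an integer. For $r\ge4$, a heuristic computation suggests that they usually cannot, so that the core should contain a partially attached vertex. It would be interesting to confirm this. It would also be interesting to solve Problem~\ref{pr} for the cycles with pendant edges from~\cite{SW}, where the location of the dense spot matters already for the order of the exponent.

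\appendix
\section{Appendix: Proof of Claim~\ref{cl}}\label{app:calc}
Part (i) follows from $t\sim(1+\eps)\mu$ and $n^4p^5=o(\mu)$.

Equation~\eqref{eq:kstar} can be rewritten as $x\log((t-x^3/6)/\mu)=2L$. By the concavity of $\psi$, for large $n$ it has no solution if $c<c_0$, and it has one if $c>c_0$. Whenever $c\ge c_0$ and a solution exists, we have $k_*\sim x_*\omega$ and $L=O(\omega)$. Assume this from now on.

Let $k=k_*+j$ with $j=o(\omega)$, and let $\lambda=\lambda_*+\Delta\in W_k$. By~\eqref{eq:basic} and the estimate $q=O(p^{1-\eta})$, the three terms $\theta\binom k2np^2$, $\theta^2n^4p^5/4$ and $\binom k2q$ are $o(\omega)$, and their derivatives in $\lambda$ are $o(\omega^2)$. Using~\eqref{eq:kstar}, we get
\[
\Psi_k'(\lambda)=\mu(e^\lambda-e^{\lambda_*})+O\bigl(\omega^2(|j|+1)\bigr).
\]
As $\lambda_*\asymp L/\omega$, for $k\in\cK$ the derivative vanishes at some $\lambda_k=\lambda_*+O((|j|+1)/\omega)\in W_k$. In particular, $\log A_k=a_k(\lambda_k)+O(\log\omega)$.

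Next, $\log\binom nk=kL+O(\omega)$, and hence
\[
a_k(\lambda)=-k^2L/2+\lambda(k^3/6-t)+\theta\mu+3kL/2-\lambda k^2/2+O(\omega).
\]
Let $a_*$ be the value of this expression, without the error term, at $(k_*,\lambda_*)$. Then
\[
a_*=-k_*^2L/2-\mu h(e^{\lambda_*})+O(\omega L).
\]
Put $\sigma_*^2:=e^{\lambda_*}\mu$. Using $\lambda_*k_*=2L$ and~\eqref{eq:kstar}, we obtain
\begin{equation}\label{eq:taylor}
a_k(\lambda)-a_*=\frac{Lj^2}2+\frac{\lambda_*j^3}6+\Delta\,\frac{k^3-k_*^3}6+\sigma_*^2(e^\Delta-1-\Delta)+O\bigl(\omega(1+|j|+\omega|\Delta|)\bigr).
\end{equation}
If $c=c_0$, then taking $\Delta=0$ gives $\log A_k\le-(g(x_*)+o(1))\omega^3$ for $k\in\cK$. By~\eqref{eq:g} we have $g(x_*)>g(0)$, which proves (ii).

Now let $c>c_0$, and put $B:=k_*^4/(4\sigma_*^2)\asymp\omega$. Then $B-L=\Omega(\omega)$. This is clear if $c=\infty$, and otherwise $(B-L)/\omega\to-x_*\psi'(x_*)/2>0$. For $|j|\ge1$ choose
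\[
\Delta:=-\zeta jk_*^2/(2\sigma_*^2),\qquad\text{where}\qquad\zeta:=\min\{1,\eta'L/|j|\}
\]
and the constant $\eta'>0$ is so small that $\lambda\in W_k$. Then $\Delta=o(1)$, and~\eqref{eq:taylor} becomes
\[
a_k(\lambda)-a_*=(\tfrac12+o(1))Lj^2-\zeta\bigl(1-\zeta/2+o(1)\bigr)Bj^2+O(\omega|j|).
\]
If $c<\infty$, then $\zeta=1$, and if $c=\infty$, then $\zeta B\gg L$. In both cases there is a constant $C$ such that
\[
\min_{\lambda\in W_k}a_k(\lambda)\le a_*-\Omega\bigl(\omega|j|\min\{|j|,L\}\bigr)\qquad\text{whenever }|j|\ge C .
\]
On the other hand,~\eqref{eq:taylor} gives $a_k(\lambda_k)=a_*+O(\omega)$ for $j=O(1)$. Together these prove (iv) and the formula for $\log\sum_{k\in\cK}A_k$. After increasing $C$, they also show that the terms with $|j|>C$ have negligible sum.

Finally, for $j=O(1)$ we drop the three $o(\omega)$ terms from $\Psi_k$ and minimize over $\lambda$, which gives
\[
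\log A_k=\log\tbinom nk-\tbinom k2L-\mu h\bigl((t-\tbinom k3)/\mu\bigr)+o(\omega).
\]
The second differences of this sequence are $-L+\lambda_*k_*-B+o(\omega)=-(B-L)+o(\omega)\le-\Omega(\omega)$. So all but two consecutive terms are smaller than the largest one by a factor of $e^{-\Omega(\omega)}$. This completes the proof of (iii).\qed

\section{Appendix: Proof of Lemma~\ref{lem:smooth}}\label{app:smooth}
Since $\omega^3/n=o(\omega)$, all but $o(n)$ vertices lie in at most $\omega/100$ prescribed pairs. Among these vertices choose disjoint sets $V_1,V_2,V_3$ of size $\lfloor n/4\rfloor$. Let $x_e$ be the edge indicators. Resample the unprescribed pairs between $V_1$ and $V_2$, obtaining indicators $x'_e$ and a triangle count $X'$. By the Cauchy--Schwarz inequality, $|\E e^{iuX}|^2\le\E e^{iu(X-X')}$. Moreover,
\[
X-X'=\sum_{v\in V_2,\,z\in V_3}x_{vz}Y_{vz}+Y_0,\qquad\text{where}\qquad Y_{vz}:=\sum_{a\in V_1}x_{az}(x_{av}-x'_{av}),
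\]
and $Y_0$ does not depend on the pairs between $V_2$ and $V_3$. Let $I$ be the number of unprescribed such pairs $vz$ with $|Y_{vz}|=1$. Averaging over the pairs between $V_2$ and $V_3$ first, we get
\[
|\E e^{iuX}|^2\le\E\,|1-p+pe^{iu}|^{I}\le\E e^{-pu^2I/10}.
\]

Call $z\in V_3$ \emph{good} if it has between $\omega/5$ and $\omega$ neighbours in $V_1$. These events are independent and each holds whp. So at least $n/8$ vertices are good, except with probability $e^{-\Omega(n)}$. Condition on such an outcome of the pairs between $V_1$ and $V_3$.

For good $z$, the sum $Y_{vz}$ has between $\omega/6$ and $\omega$ independent random terms, each of which is non-zero with probability $2p(1-p)$. As $\omega p\to0$, we get $\Pr(|Y_{vz}|=1)\ge\omega p/4$. Thus $I$ has conditional mean at least $n^2\omega p/200$, and it is a sum over $v\in V_2$ of independent variables with values in $[0,n]$. By Chernoff's bound, $I\ge n^2\omega p/400$ except with probability $e^{-\Omega(n\omega p)}=e^{-\Omega(\omega^2)}$. In that case $pI\ge\omega^3/400$. Since $\omega^2\le n$, the lemma follows.\qed

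\end{document}
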